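# Large-time convergence for degenerate parabolic Bellman equations via Mather measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that solutions of convex, fully nonlinear, degenerate parabolic Bellman equations converge as $t\to\infty$, up to a linear function of time, to a solution of the ergodic problem. The diffusion may be controlled and may degenerate arbitrarily. The Hamiltonians need to be strictly convex only along the kernel of the diffusion. We treat periodic, oblique derivative, state-constraint and Dirichlet conditions. The proof uses the duality between subsolutions and Mather measures that Ishii, Mitake and Tran developed for the vanishing discount problem.

## 1. Introduction

Consider
$$u_t+F(x,Du,D^2u)=0\quad\text{in }\Omega\times(0,\infty),\tag{1}$$
where
$$F(x,p,X)=\sup_{\theta\in\Theta}\{-\operatorname{tr}(a_\theta(x)X)+H_\theta(x,p)\},\qquad a_\theta=\sigma_\theta\sigma_\theta^T .$$
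The large-time problem asks whether $u(\cdot,t)+ct$ converges for a suitable constant $c$. All sub- and supersolutions are continuous and understood in the viscosity sense. We write $F[u]=F(x,Du,D^2u)$.

### 1.1 Previous results

For first-order equations, convergence is due to Namah–Roquejoffre [NR], Fathi [F], Barles–Souganidis [BS1] and Davini–Siconolfi [DS]. See Barles–Mitake [BM] for boundary conditions. For uniformly parabolic equations it follows from the strong maximum principle [BS2, DL, T]. Degeneracy confined to the boundary is treated in [CCR].

Between these extremes, the best results I know are the following. Both are on the torus.

* **Cagnetti–Gomes–Mitake–Tran** [CGMT, Theorem 1.1] allow any $C^2$ matrix $a(x)\ge0$. The equation must be linear in $D^2u$, and $H$ must be $C^2$ and uniformly convex.
* **Ley–Nguyen** [LN, Theorem 2.1] treat Lipschitz solutions of (1). Let $\Sigma$ be the set where all the $a_\theta$ vanish. They require strict convexity of the $H_\theta$ on $\Sigma$ and locally uniform ellipticity off $\Sigma$. A variant replaces ellipticity by a barrier condition that forces $\Sigma\ne\emptyset$.

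Both papers point out that the method of [CGMT] does not cover fully nonlinear equations. In the semilinear case the limit was later identified in [GMT].

These results leave open the general degenerate Bellman equation, for example
$$u_t-\min\{u_{x_1x_1},u_{x_2x_2}\}+|Du|^2+b(x)\cdot Du=f(x)\quad\text{on }\mathbb T^3 .$$
With boundary conditions, I know of no convergence theorem for a general degenerate diffusion, even for semilinear equations.

### 1.2 New results

We use the following assumptions.

**(A1)** $\Theta$ is a compact metric space. The matrices $\sigma_\theta(x)$ and the functions $H_\theta(x,p)$ are jointly continuous in all variables, and $|\sigma_\theta(x)-\sigma_\theta(y)|\le C|x-y|$.

**(A2)** Each $H_\theta(x,\cdot)$ is convex, and for some $m>1$,
$$C^{-1}|p|^m-C\le H_\theta(x,p)\le C(1+|p|^m),\qquad |H_\theta(x,p)-H_\theta(y,p)|\le C|x-y|(1+|p|^m).$$

**(A3)** If $p\neq p'$ and $H_\theta(x,\cdot)$ is affine on the segment $[p,p']$, then $\sigma_\theta(x)^T(p-p')\ne0$.

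If the $H_\theta(x,\cdot)$ are strictly convex, (A3) holds for every diffusion.

We consider four cases. In the last three, $\Omega\subset\mathbb R^n$ is a smooth bounded connected open set with outer normal $\mathbf n$.

* **(P)** $\Omega=\mathbb T^n$.
* **(N)** $\gamma\cdot Du=g$ on $\partial\Omega$ in the viscosity sense, with $\gamma,g$ smooth and $\gamma\cdot\mathbf n>0$.
* **(S)** State constraints: the subsolution inequality holds in $\Omega$, and the supersolution inequality holds on $\overline\Omega$.
* **(D)** Dirichlet data $g\in C(\partial\Omega)$, in the sense of [IMT]. A subsolution satisfies its inequality in $\Omega$, and $u\le g$ on $\partial\Omega$. A supersolution satisfies its inequality in $\Omega$ and at the boundary points where $u<g$.

**Theorem 1.** *Assume (A1)–(A3). Let $u\in C(\overline\Omega\times[0,\infty))$ solve (1) with one of these conditions. In cases (S) and (D), assume that $m>2$ or that $u$ is uniformly continuous. Then there are $c\in\mathbb R$ and $v\in C(\overline\Omega)$ such that*
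$$u(\cdot,t)+ct\to v\quad\text{uniformly on }\overline\Omega\text{ as }t\to\infty .$$
*The limit solves $F[v]=c$. In cases (P), (N) and (S) it satisfies the same boundary condition as $u$. In case (D) we have $c\ge0$, and $v$ satisfies (D) if $c=0$ and (S) if $c>0$.*

Theorem 1 follows from a stronger criterion. For $\zeta=(x,\theta,q)\in\mathcal Z:=\overline\Omega\times\Theta\times\mathbb R^n$, put
$$L(\zeta)=\max_p\,(p\cdot q-H_\theta(x,p)),\qquad \mathcal L\varphi(\zeta)=-\operatorname{tr}(a_\theta(x)D^2\varphi(x))+q\cdot D\varphi(x).$$
Thus $F[\varphi]=\max_{\theta,q}(\mathcal L\varphi-L)$. Write $\Gamma\varphi=\gamma\cdot D\varphi$ on $\partial\Omega$. *Outside case (N), all terms and conditions involving $\Gamma$ or the measure $\nu$ below are omitted.*

Let $\mu,\nu$ be finite nonnegative measures on $\mathcal Z$ and $\partial\Omega$, with $L\in L^1(\mu)$. The pair $(\mu,\nu)$ is **closed** if
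$$\int\mathcal L\varphi\,d\mu+\int\Gamma\varphi\,d\nu=0\qquad\text{for all }\varphi\in C^2(\overline\Omega).$$
Lemma 6 shows, without (A3), that $u+ct$ is bounded for exactly one $c$. A probability measure $\mu$ is a **Mather measure** if it belongs to a closed pair with $\int L\,d\mu+\int g\,d\nu=-c$.

Define
$$\mathcal D(\zeta,p)=H_\theta(x,p)+L(\zeta)-p\cdot q\ge0 .$$
Let $\mathcal G$ be the set of $\zeta$ for which $p\mapsto\sigma_\theta(x)^Tp$ is injective on $\{p:\mathcal D(\zeta,p)=0\}$. The latter set is convex and $H_\theta(x,\cdot)$ is affine on it. So (A3) implies $\mathcal G=\mathcal Z$.

**Theorem 2.** *Theorem 1 remains true if (A3) is replaced by the condition that $\mu(\mathcal G)>0$ for every Mather measure $\mu$.*

For Lipschitz solutions on the torus, no growth condition is needed.

**Corollary 3.** *Let $\Omega=\mathbb T^n$ and let $\Theta$ be any set. Suppose that, uniformly in $\theta$, the $\sigma_\theta$ are bounded and Lipschitz, and the $H_\theta$ are bounded and Lipschitz on bounded sets. Suppose that each $H_\theta(x,\cdot)$ is convex and that, for all $x$ and all $p\ne p'$,*
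$$\inf_\theta\Big\{H_\theta(x,p)+H_\theta(x,p')-2H_\theta\big(x,\tfrac{p+p'}2\big)+|\sigma_\theta(x)^T(p-p')|^2\Big\}>0.\tag{2}$$
*Then the conclusion of Theorem 1 holds for every solution that is Lipschitz in $x$, uniformly in $t$.*

Corollary 3 contains [LN, Theorem 2.1]. For Hamiltonians that are strictly convex, uniformly in $\theta$, it removes the ellipticity hypothesis of that theorem altogether. With the Lipschitz bounds used in [CGMT], it also gives [CGMT, Theorem 1.1].

**On the hypotheses.** Condition (A3) cannot simply be dropped. On $\mathbb T^2$, the equation
$$u_t-u_{x_2x_2}+u_{x_1}+(|u_{x_1}|-1)_+^2+u_{x_2}^2=0$$
satisfies (A1) and (A2), and has the solution $(2\pi)^{-1}\sin 2\pi(x_1-t)$. Replacing $u_{x_2x_2}$ by $u_{x_1x_1}$ restores (A3). Some restriction is also needed in case (D) when $m\le2$, because $u+ct$ can then be unbounded even for the Laplacian [BPT].

We do not treat nonconvex Hamiltonians or merely continuous dependence on $x$. Existence of solutions to the initial value problem is a separate question and is not used.

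### 1.3 Method

The key idea of [IMT] is that subsolution inequalities form a convex family, so that a minimax argument produces Mather measures. These include a boundary measure in the Neumann case. No dynamics or linearized equation is needed. Possible limits are then compared by testing them against the measures. Mather measures for second-order equations go back to Gomes [G].

Section 5 uses this idea to reduce convergence to one statement: a limiting solution does not depend on time on the support of a Mather measure.

Section 6 proves that statement. As in [CGMT], we control first the gradient and then the diffusive part of the Hessian of a difference of solutions. The argument in [CGMT] differentiates the equation, which is not available here. We use instead that *the derivative of a mollifier is a multiple of the difference of two mollifiers*. A derivative of a smoothed subsolution is therefore a multiple of a difference of two approximate subsolutions. Testing against a Mather measure gives an $L^1$ bound, and a truncation estimate in the style of Boccardo–Gallouët [BG] completes the argument.

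## 2. Preliminaries

We assume (A1) and (A2) from now on. The positive constants $C$ and $c_0$ may change from line to line.

**The Hamiltonians.** The function $L$ is continuous and satisfies $L\ge c_0|q|^{m/(m-1)}-C$. Convexity and growth give
$$|H_\theta(x,p)-H_\theta(x,p')|\le C(1+|p|+|p'|)^{m-1}|p-p'|.\tag{3}$$
We also have
$$H_\theta(x,\lambda p)\le\lambda H_\theta(x,p)-(1-\lambda)(c_0|p|^m-C)\qquad(\tfrac12\le\lambda\le1).\tag{4}$$
Indeed, if $q$ is a subgradient at $\lambda p$, then $\lambda H_\theta(x,p)\ge H_\theta(x,\lambda p)+(1-\lambda)L(x,\theta,q)$. Moreover $|q||\lambda p|\ge H_\theta(x,\lambda p)-H_\theta(x,0)$, so $L(x,\theta,q)\ge c_0|p|^m-C$.

**Geometry.** In case (P) we work with periodic functions on $\mathbb R^n$ and put $s=0$. Otherwise, fix a smooth $s:\mathbb R^n\to[-\frac14,\frac14]$ with $\Omega=\{s<0\}$, equal to the signed distance near $\partial\Omega$.

In case (N), normalize $\gamma\cdot\mathbf n=1$ and extend $\gamma,g$ smoothly with compact support. Choose $s$ so that $\|s\|_\infty\operatorname{Lip}(\gamma)\le\frac12$. Subtracting $sg$ from $u$ replaces $H_\theta$ by
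$$H_\theta(x,p+D(sg))-\operatorname{tr}(a_\theta D^2(sg))$$
and $L$ by $L-\mathcal L(sg)$. This preserves the assumptions, the set $\mathcal G$ and the Mather measures. **So we assume $g=0$ in case (N).**

In case (N), define maps into $\mathbb R^{1+n}$, with components indexed by $i=0,\dots,n$:
$$E(x)=\big(s(x),\,x-s(x)\gamma(x)\big),\qquad R(x,y)=e^{s(x)+s(y)}\big(E(x)-E(y)\big).$$
By the choice of $s$, the map $E$ is bi-Lipschitz. On $\partial\Omega$ we have $\gamma\cdot DE_i=\delta_{i0}$. Hence
$$\begin{aligned}\gamma(z)\cdot D_xR_i(x,y)&=R_i+e^{s(x)+s(y)}\delta_{i0}+O(|x-z|)&&(z\in\partial\Omega),\\ \gamma(y)\cdot D_yR_i(x,y)&=R_i-e^{s(x)+s(y)}\delta_{i0}&&(y\in\partial\Omega).\end{aligned}\tag{5}$$
In the other cases put $R(x,y)=x-y$.

In every case $R$ is smooth and vanishes on the diagonal, and
$$C^{-1}|x-y|\le|R|\le C|x-y|,\qquad D_xR\,(x-y)=R+O(|x-y|^2).\tag{6}$$
For fixed bounded vectors $b,b'$, write $\partial=b\cdot D_x+b'\cdot D_y$. Then
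$$|D_xR+D_yR|\le C|x-y|,\qquad|\partial R|+|\partial^2R|\le C(|x-y|+|b-b'|),\tag{7}$$
because these expressions vanish when $x=y$ and $b=b'$.

**The theorem of sums.** We use [CIL, Theorem 3.2] in the following form. Suppose that
$$A(x,t)-B(y,t')-\Psi(x,y)-\vartheta(t,t')$$
has a local maximum, where $\Psi$ and $\vartheta$ are $C^2$. For every $\varepsilon>0$ there are a limiting parabolic superjet $(\vartheta_t,D_x\Psi,X)$ of $A$ and a limiting subjet $(-\vartheta_{t'},-D_y\Psi,Y)$ of $B$ such that
$$Xb\cdot b-Yb'\cdot b'\le\partial^2\Psi+\varepsilon(|b|^2+|b'|^2)\qquad\text{for all }b,b'.$$
We always let this $\varepsilon$ tend to zero first, and omit it.

## 3. Smoothing subsolutions

Two features of the next lemma are essential. The error has the same order as the smoothing scale, and it does not depend on the kernel. The construction combines sup-convolution with Krylov's idea of shaking the coefficients [K]. Related approximations on the torus appear in [GMT, CZ].

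For a small constant $\kappa>0$ depending only on the data, let $\Omega_h=\{\operatorname{dist}(\cdot,\Omega)<\kappa h\}$. An **admissible kernel** is a probability density $k\in C_c^\infty(B_{\kappa h}\times\mathbb R)$.

**Lemma 4.** *Let $V$ be a bounded, uniformly continuous subsolution on $\overline\Omega\times I$, where $I$ is an open interval. Let $J\subset I$ be an open interval at positive distance from $\mathbb R\setminus I$; we allow $I=J=\mathbb R$. For small $h>0$ there are continuous functions $V_h$ on $\Omega_h\times J$ with the following properties.*

1. *$|V_h(x,t)-V(z,t)|\to0$ as $h\to0$, uniformly for $z\in\overline\Omega$, $|x-z|<\kappa h$ and $t\in J$.*
2. *For every admissible $k$, the function $\phi=V_h*k$ satisfies*
$$\phi_t+F[\phi]\le C_*h\ \text{ on }\overline\Omega,\qquad\Gamma\phi<0\ \text{ on }\partial\Omega,\tag{8}$$
*at all times where it is defined. The constant $C_*$ depends only on the data.*

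*Proof.* **Step 1: the sup-convolution.** Put $\beta=1/(m-1)$ and
$$\psi(r)=(|r|-1)_+^3\,(2-|r|)^{-\beta}\quad(|r|<2),\qquad\psi(r)=+\infty\quad(|r|\ge2).$$
On $(-2,2)$ this function is even, convex and $C^2$, and it vanishes on $[-1,1]$. Since $\beta+2\le m(\beta+1)$,
$$r\psi'(r)\ge|\psi'(r)|,\qquad\psi''\le C(1+|\psi'|^m).\tag{9}$$

Let $R^h=R$ in cases (P) and (N). In cases (S) and (D), let $R^h=x-y-(2\sqrt n+2)hDs(x)$. Set
$$\xi=R^h(x,y)/h,\qquad\Psi(x,y)=h\big(s(x)+s(y)\big)+h\sum_i\psi(\xi_i),$$
$$\hat V(x,t)=\sup_{y\in\overline\Omega,\ t'\in I}\Big\{V(y,t')-\Psi(x,y)-\frac{(t-t')^2}h\Big\}.$$

If $\Psi(x,y)<\infty$, then $|x-y|\le Ch$. In cases (S) and (D), if also $x\in\Omega_h$, then $y\in\Omega$. Indeed, near the boundary,
$$s(y)\le s(x)-2h+O(h^2)<0 .$$
In all cases, for small $\kappa$, each $x\in\Omega_h$ admits a point $y\in\overline\Omega$ with $\sum\psi(\xi_i)=0$.

It follows that the supremum is attained, that $|t-t'|=O(\sqrt h)$ at maximizers, and that $\hat V$ has property 1. For fixed $h$, the $\xi_i$ at maximizers stay in a compact subset of $(-2,2)$. Thus $\hat V$ is locally a supremum of functions bounded in $C^2$, so it is locally semiconvex.

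Fix a point $(x,t)$ where $\hat V$ is twice differentiable, and a maximizer $(y,t')$. Fix any $z\in\overline\Omega$ with $|x-z|<\kappa h$. Put
$$\bar p=D\hat V(x,t)=-D_x\Psi,\qquad p=D_y\Psi,\qquad Q=\sum_i|\psi'(\xi_i)|.$$
We claim that
$$Q\le C(1+|\bar p|),\qquad|p-\bar p|\le Ch(1+Q).\tag{10}$$
The second bound follows from (7). Outside case (N), the first follows from $D_xR^h=\mathrm{Id}+O(h)$. In case (N), (6) and (9) give
$$(D_x\Psi-hDs(x))\cdot(x-y)=\sum_i\psi'(\xi_i)\big(h\xi_i+O(h^2)\big)\ge hQ/2,$$
and $|x-y|\le Ch$. This proves (10).

**Step 2: the boundary in case (N).** If $y\in\partial\Omega$, then $\xi_0\le2\kappa\le1$, so $\psi'(\xi_0)\le0$. By (5) and (9), $\gamma(y)\cdot p\ge h>0$. Therefore, in all four cases, the interior subsolution inequality applies to limiting jets of $V$ at $(y,t')$ with gradient $p$.

If $z\in\partial\Omega$, then $\xi_0\ge-2\kappa\ge-1$, so $\psi'(\xi_0)\ge0$. For small $\kappa$, (5) and (9) give
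$$-\gamma(z)\cdot\bar p\ge h/2+hQ-C\kappa hQ\ge h/2.\tag{11}$$

**Step 3: the equation.** Let $b,b'$ be corresponding columns of $\sigma_\theta(z)$ and $\sigma_\theta(y)$. Then $|b-b'|\le Ch$, so $|\partial R^h|+|\partial^2R^h|\le Ch$ by (7). By (9) and (10),
$$\partial^2\Psi\le Ch+\sum_i\big(h^{-1}\psi''(\xi_i)(\partial R_i^h)^2+\psi'(\xi_i)\,\partial^2R^h_i\big)\le Ch(1+|\bar p|^m).$$

Take a quadratic polynomial $\varphi$ touching $\hat V$ from above at $(x,t)$, with Hessian arbitrarily close to that of $\hat V$. Apply the theorem of sums to $V(y,t')-\varphi(x,t)-\Psi(x,y)-(t-t')^2/h$, and sum over the columns. This gives
$$\hat V_t-\operatorname{tr}(a_\theta(z)D^2\hat V)+H_\theta(y,p)\le Ch(1+|\bar p|^m).$$
By (A2), (3) and (10), we may replace $H_\theta(y,p)$ by $H_\theta(z,\bar p)$.

Set $V_h=(1-Bh)\hat V$ with $B$ a large constant. Then (4) absorbs the term $Ch|\bar p|^m$. We obtain
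$$\partial_tV_h(x,t)+F\big(z,DV_h(x,t),D^2V_h(x,t)\big)\le C_*h\tag{12}$$
for almost every $(x,t)$ and every $z\in\overline\Omega$ with $|x-z|<\kappa h$.

**Step 4: convolution.** Fix $z$ and integrate (11) and (12) against $k$. The singular part of the Hessian of a semiconvex function is nonnegative. Convexity and degenerate ellipticity of $F(z,\cdot,\cdot)$ therefore give (8). ∎

We write $V^h=V_h*k$ when $k$ is also supported in $\{|t|<h\}$. Then $V^h\to V$ uniformly, away from the ends of $I$.

## 4. Comparison and compactness

**Lemma 5.** *If $V$ is a subsolution and $U$ is a supersolution, then $t\mapsto\max_{\overline\Omega}(V-U)_+(\cdot,t)$ is nonincreasing.*

*Proof.* Suppose not. By continuity there are interior times $t_0<t_1<T$ with
$$\max(V-U)(\cdot,t_1)>\max(V-U)_+(\cdot,t_0).$$
For small $\alpha>0$ and then small $h$, the function $V^h-\alpha/(T-t)-U$ attains its maximum over $\overline\Omega\times[t_0,T)$ at a point where $t>t_0$ and $U<V$.

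The supersolution inequality applies there even on the boundary. In case (N) this is because $\Gamma V^h<0$, and in case (D) because $U<V\le g$. It gives $0\le C_*h-\alpha/(T-t_0)^2$, which is false for small $h$. ∎

**Lemma 6.** *Let $u$ be as in Theorem 1, without assuming (A3). Then $u$ is uniformly continuous, and $u+ct$ is bounded for some $c$. In case (D), either $c=0$, or $c>0$ and $u$ satisfies (S) for large $t$.*

*Proof.* By Lemma 5,
$$\|u(\cdot,t+r)-u(\cdot,t)\|_\infty\le\omega(r):=\|u(\cdot,r)-u(\cdot,0)\|_\infty .$$
The function $\omega$ is continuous and subadditive, with $\omega(0)=0$. Hence $\omega(r)\le C(1+r)$, and
$$\omega_\varepsilon:=\sup_{r\ge0}(\omega(r)-r^2/\varepsilon)\to0\qquad\text{as }\varepsilon\to0 .$$

**Continuity in $x$, cases (P) and (N).** We adapt the weak Bernstein argument of [CLP, AT]. Let $\rho=|R(x,y)|$. By (6), there is $r_0\in(0,1)$ such that $|D_x\rho|\ge c_0$ when $0<\rho<r_0$. Put $G(r)=(r_0-r)^{-\beta}-r_0^{-\beta}$. Then $G'\ge c_0$ and $G''\le C(G')^m$.

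Maximize
$$u(x,t)-u(y,t')-\Lambda G(\rho)-\frac{(t-t')^2}\varepsilon-\frac\alpha{T-t}$$
over $\rho<r_0$, $0\le t<T$ and $t'\ge0$. We claim that the maximum is at most $\omega_\varepsilon+\varepsilon$ once $\Lambda\ge\Lambda(\varepsilon)$, independently of $\alpha>0$ and $T$. If the maximum point has $x=y$, $t=0$ or $t'=0$, this follows from the definition of $\omega_\varepsilon$ and the uniform continuity of $u(\cdot,0)$.

Otherwise put
$$\tau=2(t-t')/\varepsilon,\qquad Q=\Lambda G'(\rho),\qquad p=QD_x\rho,\qquad\bar p=-QD_y\rho .$$
Comparing with the choice $t'=t$ gives $(t-t')^2/\varepsilon\le\omega(|t-t'|)$, so $|\tau|\le C_\varepsilon$. Also $c_0Q\le|p|\le CQ$ and $|p-\bar p|\le CQ\rho$.

By (5), $\gamma(x)\cdot p>0$ if $x\in\partial\Omega$, and $\gamma(y)\cdot\bar p<0$ if $y\in\partial\Omega$. So the theorem of sums gives, for some $\theta$,
$$\tau-\operatorname{tr}(a_\theta(x)X)+H_\theta(x,p)\le0\le\tau-\operatorname{tr}(a_\theta(y)Y)+H_\theta(y,\bar p).$$
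Multiply the left inequality by $1+B\rho$ and subtract the right one. Take for $b,b'$ the columns of $\sqrt{1+B\rho}\,\sigma_\theta(x)$ and $\sigma_\theta(y)$. By (7), $|\partial\rho|+|\partial^2\rho|\le C_B\rho$. After division by $\rho$ we get
$$B(c_0Q^m-C_\varepsilon)-C(1+Q^m)\le C_B(Q+\Lambda G''(\rho))\le C_B'(Q+\Lambda^{1-m}Q^m).$$
Fix $B$ with $Bc_0\ge C+1$. Since $Q\ge c_0\Lambda$, this inequality fails for large $\Lambda$. The claim follows.

Letting $\alpha\to0$ gives $u(x,t)-u(y,t)\le\omega_\varepsilon+\varepsilon+\Lambda(\varepsilon)G(\rho)$ for all $t$. So $u$ is uniformly continuous.

**Continuity in $x$, cases (S) and (D) with $m>2$.** We use the following theorem [CLP, B]. If $f\in C(\overline\Omega)$ is a subsolution of
$$-C_1\|(D^2f)_+\|+|Df|^m\le C_2\quad\text{in }\Omega,$$
then its $C^{0,(m-2)/(m-1)}(\overline\Omega)$ seminorm is bounded in terms of $C_1,C_2,m$ and $\Omega$ only.

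For $t\ge1$ and small $\varepsilon$, let $f(x)=\max_{t'\ge0}\{u(x,t')-(t-t')^2/\varepsilon\}$. The maximizers satisfy $|t-t'|<1$. Testing $u$ at a maximizer shows that $F[f]\le2/\varepsilon$ in $\Omega$. So $f$ has a Hölder bound independent of $t$. Since $0\le f-u(\cdot,t)\le\omega_\varepsilon$, the function $u$ is uniformly continuous.

**The constant $c$.** Since $\overline\Omega$ is connected, the oscillation of $u(\cdot,t)$ is bounded uniformly in $t$. Put $\ell(t)=u(x_0,t)$ for a fixed $x_0$.

In cases (P), (N) and (S), adding a constant preserves solutions. Comparing $u(\cdot,\cdot+r)$ with $u+\ell(r)$ gives $|\ell(t+r)-\ell(t)-\ell(r)|\le C$. Fekete's lemma, applied to $C\pm\ell$, shows that $\ell(t)+ct$ is bounded for some $c$.

In case (D), $u$ is bounded above because $u\le g$ on $\partial\Omega$. If it is also bounded below, take $c=0$. If not, then $u(\cdot,r)\le u(\cdot,0)$ for some $r>0$, so $u(\cdot,jr)$ is nonincreasing in $j$ by Lemma 5. It follows that $u\to-\infty$ uniformly. Thus $u<g$ on $\partial\Omega$ for large $t$, so $u$ eventually satisfies (S). The previous case applies, and $c>0$. ∎

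**Normalization.** In case (D) with $c>0$, shift time and pass to case (S). In every case, replace $H_\theta$ by $H_\theta-c$ and $u$ by $u+ct$. From now on **$c=0$ and $u$ is bounded**. Mather measures then satisfy $\int L\,d\mu=0$.

## 5. Duality

Write $\mathcal P=\partial_t+\mathcal L$. For any closed pair, (8) gives
$$\frac d{dt}\int u^h\,d\mu=\int\mathcal Pu^h\,d\mu+\int\Gamma u^h\,d\nu\le\int(L+C_*h)\,d\mu .$$
The function $u^h$ is bounded as $t\to\infty$, so the right side is nonnegative. Letting $h\to0$,
$$\int L\,d\mu\ge0\qquad\text{for every closed pair.}\tag{13}$$

The next lemma is a localized form of the minimax argument of [IMT].

**Lemma 7.** *Let $Z\subset\overline\Omega$ be compact and nonempty. At least one of the following holds.*

(a) *Some $\varphi\in C^2(\overline\Omega)$ satisfies $F[\varphi]<0$ on $Z$ and $\Gamma\varphi<0$ on $Z\cap\partial\Omega$.*

(b) *Some Mather measure is concentrated on $\{x\in Z\}$.*

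*Proof.* Let $\mathcal K$ be the convex set of pairs $\pi=(\mu,\nu)$ of nonnegative measures of total mass one, concentrated over $Z$, with $L\in L^1(\mu)$. Put
$$\mathcal J(\varphi,\pi)=\int(\mathcal L\varphi-L)\,d\mu+\int\Gamma\varphi\,d\nu .$$
This is affine in each variable. Since $L$ is superlinear in $q$, the function $\mathcal L\varphi-L$ is continuous and bounded above. So $\mathcal J(\varphi,\cdot)$ is weakly upper semicontinuous. The set $\{\pi:\mathcal J(0,\pi)\ge-1\}$ is tight and closed, hence weakly compact.

Assume that (a) fails. Take $\varepsilon\in(0,1)$ and finitely many functions $\varphi_1=0,\varphi_2,\dots,\varphi_j$. We claim that some $\pi\in\mathcal K$ has $\mathcal J(\varphi_i,\pi)>-\varepsilon$ for all $i$. If not, separate the convex set $\{(\mathcal J(\varphi_i,\pi))_i:\pi\in\mathcal K\}$ from $(-\varepsilon,\infty)^j$. This gives a convex combination $\varphi$ of the $\varphi_i$ with $\mathcal J(\varphi,\cdot)\le-\varepsilon$ on $\mathcal K$. Testing with Dirac masses yields (a), a contradiction.

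By compactness, some $\pi$ satisfies $\mathcal J(\varphi,\pi)\ge0$ for all $\varphi$. Replacing $\varphi$ by its real multiples shows that $\pi$ is closed and that $\int L\,d\mu\le0$.

We have $\mu\ne0$, since otherwise testing with $\varphi=s$ would also give $\nu=0$. Dividing by the mass of $\mu$ and using (13) gives (b). ∎

We deduce a parabolic version of the principle that Mather measures determine solutions; compare [MT].

**Proposition 8.** *Let $V$ be a subsolution and $U$ a supersolution on $\overline\Omega\times\mathbb R$, both bounded and uniformly continuous. Put $W(x)=\sup_t(V-U)(x,t)$ and $M=\max W$. If $M>0$, then some Mather measure is concentrated on $\{W=M\}$.*

*Proof.* The function $W$ is continuous. Suppose that alternative (a) of Lemma 7 holds for $Z=\{W=M\}$. Then there is $\delta\in(0,M)$ such that $F[\varphi]\le-\delta$ on $O=\{W>M-\delta\}$ and $\Gamma\varphi\le0$ on $O\cap\partial\Omega$.

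For $\lambda\in(0,1)$ and $\alpha>0$, let
$$\Phi=(1-\lambda)V^h+\lambda\varphi-\alpha\sqrt{1+t^2}.$$
The function $\Phi-U$ attains its maximum at some point $(x,t)$. As $h,\alpha\to0$, this maximum is at least $M-C\lambda-o(1)$. Hence
$$(V-U)(x,t)\ge M-2C\lambda-o(1).$$
Fix $\lambda$ with $2C\lambda<\delta$. For small $h$ and $\alpha$, we then have $x\in O$ and $U(x,t)<V(x,t)$.

As in Lemma 5, the supersolution inequality applies at $(x,t)$. By convexity of $F$,
$$0\le\Phi_t+F[\Phi]\le C_*h-\lambda\delta+\alpha .$$
This is false for small $h$ and $\alpha$. So alternative (b) holds. ∎

## 6. Rigidity on the support of Mather measures

We use two classical facts. A Bohr almost periodic function $f$ has a mean $\mathsf M(f)=\lim_{T\to\infty}T^{-1}\int_0^Tf$. If $f\ge0$ and $\mathsf M(f)=0$, then $f\equiv0$.

**Proposition 9.** *Assume that every Mather measure gives positive mass to $\mathcal G$. Let $U$ be a bounded, uniformly continuous subsolution on $\overline\Omega\times\mathbb R$ that is almost periodic in $t$. If $x$ lies in the support of the $x$-marginal of a Mather measure, then $U(x,\cdot)$ is constant.*

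*Proof.* Fix a Mather measure $\mu$, with its boundary measure $\nu$. Fix probability densities $\eta_1,\eta_2\in C_c^\infty(\mathbb R)$ and $\varrho\in C_c^\infty(B_\kappa)$. Put $\eta=\eta_1-\eta_2$ and $\varrho_h=h^{-n}\varrho(\cdot/h)$. With $U_h$ from Lemma 4, define
$$\phi_i=U_h*(\varrho_h\otimes\eta_i),\qquad w^h=\phi_1-\phi_2,\qquad w(x,\cdot)=U(x,\cdot)*\eta .$$
Since $\eta$ is fixed, $w^h\to w$ and $w^h_t\to w_t$ uniformly on $\overline\Omega\times\mathbb R$. Both $w$ and $w_t$ are almost periodic in $t$, and $\mathsf M(w(x,\cdot))=0$.

We average over a time interval of length $1/h$:
$$\langle f\rangle=h\int_0^{1/h}\!\!\int f\,d\mu\,dt,\qquad\langle f\rangle_\partial=h\int_0^{1/h}\!\!\int f\,d\nu\,dt .$$
Put $\|f\|_h=\langle|\mathcal Pf|\rangle+\langle|\Gamma f|\rangle_\partial$, and abbreviate $\sigma=\sigma_\theta(x)$. Closedness gives, for smooth bounded $f(x,t)$,
$$\big|\langle\mathcal Pf\rangle+\langle\Gamma f\rangle_\partial\big|\le2h\|f\|_\infty.\tag{14}$$
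The constants below do not depend on $h$ or on the parameter $\delta\in(0,1)$.

**Step 1: $L^1$ estimates.** Let $\phi=U_h*k$ for any admissible $k$. By (8),
$$\mathcal E[\phi]:=C_*h+L-\mathcal P\phi\ \ge\ \mathcal D(\zeta,D\phi)\ \ge\ 0,\qquad\Gamma\phi\le0 .$$
Since $\int L\,d\mu=0$, (14) gives
$$\langle\mathcal E[\phi]\rangle+\langle|\Gamma\phi|\rangle_\partial\le Ch,\tag{15}$$
with $C$ independent of $k$. For two such functions, $\mathcal P(\phi-\phi')=\mathcal E[\phi']-\mathcal E[\phi]$. Hence $\|\phi-\phi'\|_h\le Ch$.

The function $\partial_j\varrho\otimes\eta$ has integral zero. So it equals $A(k^+-k^-)$ for a constant $A$ and two probability densities $k^\pm\in C_c^\infty(B_\kappa\times\mathbb R)$. To see this, take $k^-$ positive on its support and $A$ large. After rescaling in $x$, we find that $h\,\partial_jw^h=A(\phi^+-\phi^-)$, where $\phi^\pm$ come from admissible kernels. Therefore
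$$\|w^h\|_h\le Ch,\qquad\|w^h\|_\infty\le C,\qquad\|\partial_jw^h\|_h\le C,\qquad\|\partial_jw^h\|_\infty\le C/h.\tag{16}$$

**Step 2: energy estimates.** For smooth $G$ we have
$$\mathcal PG(f)=G'(f)\mathcal Pf-G''(f)|\sigma^TDf|^2,\qquad\Gamma G(f)=G'(f)\Gamma f .$$
Applying (14) to $G(f)$ gives
$$\langle G''(f)|\sigma^TDf|^2\rangle\le\|G'(f)\|_\infty\|f\|_h+2h\|G(f)\|_\infty.\tag{17}$$
With $G(r)=r^2$ and $f=w^h$, this yields
$$\langle|\sigma^TDw^h|^2\rangle\le Ch.\tag{18}$$

Next take $G(r)=\sqrt{\delta^2+r^2}$ and $f=\partial_jw^h$. Then $|G'|\le1$ and $G''\ge0$, and $G''\ge1/(3\delta)$ on $[-\delta,\delta]$. By (16), the right side of (17) is at most $C$. Summing over $j$ gives
$$\big\langle\mathbf 1_{\{|Dw^h|\le\delta\}}\,|\sigma^TD^2w^h|^2\big\rangle\le C\delta.\tag{19}$$

**Step 3: the gradient tends to zero in measure on $\mathcal G$.** Define
$$d_\delta(\zeta)=\inf_{|p-p'|\ge\delta}\big\{\mathcal D(\zeta,p)+\mathcal D(\zeta,p')+|\sigma^T(p-p')|^2\big\}.$$
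This function is upper semicontinuous, and the infimum is attained because $\mathcal D(\zeta,\cdot)$ is coercive. Thus $\mathcal G=\bigcap_{j\ge1}\{d_{1/j}>0\}$. In particular, $\mathcal G$ is a Borel set and $d_\delta>0$ on it.

Take $p=D\phi_1$ and $p'=D\phi_2$. By (15) and (18), $\langle d_\delta\mathbf 1_{\{|Dw^h|>\delta\}}\rangle\le Ch$. Therefore, for fixed $\delta$,
$$\big\langle\mathbf 1_{\mathcal G}\mathbf 1_{\{|Dw^h|>\delta\}}\big\rangle\le\mu\big(\{0<d_\delta\le\sqrt h\}\big)+C\sqrt h\longrightarrow0\qquad(h\to0).\tag{20}$$

**Step 4: $w$ vanishes on $\mathcal G$.** We have
$$w^h_t=\mathcal Pw^h+\operatorname{tr}(\sigma\sigma^TD^2w^h)-q\cdot Dw^h .$$
By (16), (19) and the Cauchy–Schwarz inequality,
$$\big\langle\mathbf 1_{\{|Dw^h|\le\delta\}}|w^h_t|\big\rangle\le Ch+C\sqrt\delta+\delta\int|q|\,d\mu .$$
The last integral is finite because $L\in L^1(\mu)$. On the set where $\zeta\in\mathcal G$ and $|Dw^h|>\delta$, use (20) and the uniform bound on $w^h_t$. Letting $h\to0$ and then $\delta\to0$, we obtain
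$$\int_{\mathcal G}\mathsf M\big(|w_t(x,\cdot)|\big)\,d\mu=0 .$$
So for $\mu$-almost every $\zeta\in\mathcal G$, the function $w(x,\cdot)$ is constant. Its mean is zero, so it vanishes.

**Step 5: $w$ vanishes on the whole support.** Let $\chi(x)=\mathsf M(w(x,\cdot)^2)$. This function is continuous and nonnegative. By Step 4 it is zero $\mu$-almost everywhere on $\mathcal G$.

For $\varphi\in C^2(\overline\Omega)$, apply (14) to $\varphi\,(w^h)^2$. We have
$$\mathcal P\big(\varphi(w^h)^2\big)=(w^h)^2\mathcal L\varphi+2\varphi w^h\mathcal Pw^h-2\varphi|\sigma^TDw^h|^2-4w^h\,\sigma^TD\varphi\cdot\sigma^TDw^h,$$
$$\Gamma\big(\varphi(w^h)^2\big)=(w^h)^2\Gamma\varphi+2\varphi w^h\Gamma w^h .$$
By (16) and (18), only the first term on each right side contributes as $h\to0$. Hence
$$\int\chi\,\mathcal L\varphi\,d\mu+\int\chi\,\Gamma\varphi\,d\nu=0 .$$

Thus $(\chi\mu,\chi\nu)$ is closed. So is $((K-\chi)\mu,(K-\chi)\nu)$ for $K>\max\chi$. By (13), both $\int\chi L\,d\mu$ and $\int(K-\chi)L\,d\mu$ are nonnegative. Their sum is zero, so both vanish.

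If $\int\chi\,d\mu>0$, then a multiple of $\chi\mu$ is a Mather measure that gives zero mass to $\mathcal G$. This contradicts the hypothesis. Therefore $\chi(x)=0$, and so $w(x,\cdot)\equiv0$, for every $x$ in the support of the $x$-marginal of $\mu$.

Finally, let $\eta_1$ and $\eta_2$ approach two arbitrary Dirac masses. This shows that $U(x,\cdot)$ is constant for all such $x$. ∎

## 7. Proofs of the main results

**Proof of Theorems 1 and 2.** Since (A3) gives $\mathcal G=\mathcal Z$, it suffices to prove Theorem 2. We keep the normalization made after Lemma 6.

By the Arzelà–Ascoli theorem, there are $t_j\to\infty$ such that $u(\cdot,t_j+\cdot)\to U$ locally uniformly. By stability, $U$ is a bounded, uniformly continuous solution on $\overline\Omega\times\mathbb R$ with the same boundary condition.

We show that $U$ is almost periodic, by the usual argument for contraction semigroups [DaS]. By Lemma 5, the function $t\mapsto\|u(\cdot,t+r)-u(\cdot,t)\|_\infty$ is nonincreasing, so it has a limit. Hence $\|U(\cdot,t+r)-U(\cdot,t)\|_\infty$ does not depend on $t$. Consequently,
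$$\sup_{t\in\mathbb R}\|U(\cdot,t+r)-U(\cdot,t+r')\|_\infty=\|U(\cdot,r)-U(\cdot,r')\|_\infty .$$
The set $\{U(\cdot,r):r\in\mathbb R\}$ is precompact in $C(\overline\Omega)$. So the time translates of $U$ are precompact in the uniform norm. This is Bochner's criterion for almost periodicity.

Fix $r\in\mathbb R$ and put $V=U(\cdot,\cdot+r)$. By Proposition 9, the function $W=\sup_t(V-U)$ vanishes on the support of every Mather measure. Proposition 8 then rules out $\max W>0$. Thus $U(x,t+r)\le U(x,t)$ for all $x,t,r$. So $U=v(x)$ is a stationary solution.

By Lemma 5, $\|u(\cdot,t)-v\|_\infty$ is nonincreasing. It tends to zero along $t_j$, so it tends to zero as $t\to\infty$. Undoing the normalization gives the stated equation and boundary condition for $v$. ∎

**Proof of Corollary 3.** Let $r$ exceed the spatial Lipschitz constant of $u$. Only the values of $H_\theta$ on $\mathbb T^n\times\overline B_r$ enter the viscosity inequalities for $u$.

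Replace $\Theta$ by the uniform closure of the family of pairs $(\sigma_\theta,H_\theta|_{\mathbb T^n\times\overline B_r})$. This closure is compact by the Arzelà–Ascoli theorem. The replacement preserves the equation for $u$, and it preserves (2) for $p,p'\in\overline B_r$.

Let $K$ be a common Lipschitz constant of the restricted Hamiltonians. Define
$$\tilde H_\theta(x,p)=\min_{|p'|\le r}\{H_\theta(x,p')+K|p-p'|\}+(|p|-r)_+^2 .$$
Then $\tilde H_\theta=H_\theta$ for $|p|\le r$, and (A1) and (A2) hold with $m=2$.

Both summands are convex. If $\tilde H_\theta(x,\cdot)$ is affine on a nontrivial segment, then so is $(|p|-r)_+^2$. The segment therefore lies in $\overline B_r$, and (2) gives (A3). Theorem 1 now applies. ∎
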